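\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Conditions}
\newtheorem{SA}{Standing Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title[Exactness of Gaussian Quantum Monte Carlo]{Exactness of Gaussian Quantum Monte Carlo in Terms of Determinantal Nodes}
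\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strict local martingale, explosion, Girsanov's theorem, Hubbard model, fermion sign problem, boundary terms}

\begin{abstract}
In 2004 Corney and Drummond proposed stochastic differential equations with positive weights for the Gibbs states of interacting fermions. Simulations soon showed systematic errors, which were conjectured to come from boundary terms. We prove that such terms occur and compute them: for every drift gauge, the method coincides with an auxiliary-field evolution killed at the first zero of a determinant. For the Hubbard model with non-zero interaction, the method is exact if the hopping graph is a disjoint union of paths. On every other graph it misses the Gibbs operator at every finite temperature. On the half-filled plaquette and on half-filled square lattices with an even number of sites, its energy estimate does not converge to the ground state energy.
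\end{abstract}

\maketitle

\section{Exact or Biased Simulation}

\subsection{Introduction}
Can the Gibbs operator $e^{-\beta H}$ of interacting fermions be sampled with positive weights? The determinantal method of \cite{BSS,Hirsch} writes it as an average of Gaussian operators. Their traces are determinants, which in general take both signs. This is the fermion sign problem, c.f. \cite{TW}.

Corney and Drummond \cite{CD04,CD06} suggested a way around it, known as Gaussian quantum Monte Carlo. They expand the Gibbs operator in Gaussian operators $\Lambda(n)$ of unit trace, and derive stochastic equations for the matrix $n$ and a weight $\omega$. For the Hubbard model these equations are real and the weight is positive, whatever the lattice and the filling. The derivation contains an integration by parts. It gives
\begin{equation}\label{claim}
\E\big[\omega_\beta\,\Lambda(n_\beta)\big]=e^{-\beta H},
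\end{equation}
provided that no boundary terms arise.

Assaad et al. \cite{Assaad} found systematic errors at low temperature and reduced them by a symmetry projection, c.f. also \cite{AI}. Corboz et al. \cite{Corboz} gave numerical evidence that boundary terms are responsible, and discussed ways to avoid them. For bosons, such terms were studied in \cite{GGD}, and stochastic gauges were introduced in \cite{DD} to remove them. For the fermionic method the evidence has, to our knowledge, remained numerical. It was not known for which models and temperatures \eqref{claim} holds, nor what the method computes when it fails.

We answer both questions. Our contributions are as follows.

Firstly, we identify the left side of \eqref{claim} for every real decoupling of the interaction and every drift gauge, c.f. Theorem \ref{main}. It is the determinantal average restricted to the paths on which the determinant has not yet vanished. Hence no drift gauge changes the error, and the method can be exact only where the corresponding determinantal method has no sign problem.

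Secondly, we classify the Hubbard models for which \eqref{claim} holds, c.f. Theorem \ref{classification}. If the interaction is non-zero, it holds at one $\beta>0$ if and only if it holds at all $\beta>0$, and this happens if and only if the hopping graph is a disjoint union of paths. On all other graphs the error is
\[
\exp\big(-\Theta(\beta^{-1}\log^2\beta)\big),\qquad \beta\downarrow0.
\]
It is therefore invisible to every order of the high-temperature expansion.

Thirdly, we show that the error survives at zero temperature, c.f. Theorem \ref{ground}. On a large class of attractive and half-filled repulsive models, the estimated partition function is too small by a factor that is exponential in $\beta$. These are models for which the determinantal method has no sign problem at all.

Several of our tools are well known. The mass lost by a positive local martingale can be read off from an explosion time under another measure, c.f. \cite{Sin,Ruf,CG}. That importance sampling confines a walker to a nodal domain underlies the positive projection and constrained path approximations \cite{FH,ZCG,Zhang}. The closest rigorous work is the analysis of fixed-node diffusion Monte Carlo in \cite{CJL}. In those methods the constraint is an acknowledged approximation. We show that the equations of \cite{CD04} contain such a constraint, and we determine when it is active. Zeros of determinants in models without a sign problem are also the source of the infinite variances studied in \cite{SZ}. Finally, we use the positivity argument of \cite{KM} for paths and the spin reflection positivity of \cite{Lieb}.

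All our results concern finite systems. We make no claim about the thermodynamic limit, or about complex or state-dependent decouplings.

Section \ref{sec:local} records a localization identity, and Section \ref{sec:setting} describes the two stochastic equations to be compared. The general results are in Section \ref{sec:main}, and Section \ref{sec:hubbard} treats the Hubbard model. Two appendices contain the combinatorial and analytic estimates for the latter.

\textbf{Notation:} We write $\|\cdot\|$ for the operator norm, $\tr$ for the trace on the one-particle space and $\Tr$ for the trace on Fock space. Stratonovich differentials are marked by $\circ$.

\subsection{Expectations up to an Explosion Time}\label{sec:local}
Fix a filtered probability space with measure $\q$ and filtration $(\mathcal F_t)_{t\ge0}$. Let $(\zeta_k)$ be an increasing sequence of bounded stopping times with limit $\zeta$, such that $\zeta_k<\zeta$. Let $D$ be a positive continuous process on $[0,\zeta)$ with $D_0=1$, such that each $D_{\cdot\wedge\zeta_k}$ is a martingale. Define the probability measures $\q_k=D_{\zeta_k}\cdot\q$. The following is a version of \cite[Lemma 1.1]{CG}.

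\begin{lemma}\label{local}
For $\beta\ge0$ and every $\mathcal F_\beta$-measurable $\xi\ge0$,
\[
\E^{\q}[D_\beta\,\xi;\ \beta<\zeta]=\lim_{k\to\infty}\E^{\q_k}[\xi;\ \beta<\zeta_k].
\]
\end{lemma}

\begin{proof}
By optional stopping, $\E^{\q_k}[\xi;\beta<\zeta_k]=\E^\q[D_\beta\xi;\beta<\zeta_k]$. Now apply monotone convergence.
\end{proof}

The lemma is useful when the right side can be computed without reference to $\q$. This will be the case here, because the measures $\q_k$ turn the phase-space equations into a linear equation.

\section{Gaussian Operators and Phase-Space Equations}\label{sec:setting}

\subsection{Gaussian Operators}
The Fock space over $\R^M$ is $\F_M=\bigoplus_{k=0}^M\bigwedge^k\R^M$. It has the orthonormal basis $e_S=e_{i_1}\wedge\dots\wedge e_{i_k}$, where $S=\{i_1<\dots<i_k\}$. The vacuum is $e_\emptyset$. For an $M\times M$ matrix $B$ set
\[
\Gamma(B)=\bigoplus_k{\textstyle\bigwedge^k}B,\qquad \dG(B)=\sum_{i,j}B_{ij}c_i^*c_j,
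\]
where $c_i^*$ and $c_i$ are the creation and annihilation operators. We use the standard identities
\[
\Gamma(BB')=\Gamma(B)\Gamma(B'),\quad \Gamma(e^B)=e^{\dG(B)},\quad \Tr\Gamma(B)=\det(I+B),\quad \Gamma(B)e_\emptyset=e_\emptyset.
\]
The \emph{normalized Gaussian operator} with Green matrix $n$ is
\[
\Lambda(n)=\det(I-n)\,\Gamma\big(n(I-n)^{-1}\big).
\]
Up to sign, its non-zero entries are maximal minors of the $2M\times M$ matrix with blocks $I-n$ and $n$. So $\Lambda$ extends to a polynomial map on all matrices. If $n=I-(I+B)^{-1}$, then
\begin{equation}\label{gauss}
\Lambda(n)=\frac{\Gamma(B)}{\det(I+B)},\qquad \Tr\big(\dG(V)\Lambda(n)\big)=\tr(Vn)
\end{equation}
for every matrix $V$. The second identity follows by differentiating $\det(I+e^{uV}B)$ at $u=0$.

\begin{SA}\label{SA1}
The Hamiltonian $H$ is a symmetric operator on $\F_M$, given in the form
\begin{equation}\label{decoupling}
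H=-\dG(A)-\sum_{\alpha=1}^p\dG(V_\alpha)^2
\end{equation}
with real $M\times M$ matrices $A,V_1,\dots,V_p$.
\end{SA}

We call \eqref{decoupling} a \emph{real decoupling} of $H$. Note that $He_\emptyset=0$.

\subsection{The Phase-Space Equations}
For a continuous semimartingale $Y=(Y^r_\alpha)_{r\in\{1,2\},\alpha\le p}$ we define the matrix-valued processes
\[
X^r_t(Y)=\tfrac t2A+\sum_\alpha V_\alpha Y^r_{\alpha,t},\qquad r=1,2.
\]
Let $W=(W^r_\alpha)$ be a $2p$-dimensional Brownian motion under $\q$, and let $g=(g^r_\alpha)$ be a real predictable process, the \emph{drift gauge}. The phase-space equations are
\begin{align}
\dd n&=(I-n)\circ\dd X^1(Y)\,n+n\circ\dd X^2(Y)\,(I-n), & n_0&=\tfrac12I,\label{eqn}\\
\dd Y^r_\alpha&=\dd W^r_\alpha+\big(\tr(V_\alpha n)+g^r_\alpha\big)\dd t, & Y_0&=0,\label{eqY}\\
\dd\omega&=-\omega\,\big(\Tr(H\Lambda(n))\,\dd t+g\cdot\dd W\big), & \omega_0&=2^M.\label{eqw}
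\end{align}
The last equation is in It\^o form. The method of \cite{CD04} is the case $g=0$, c.f. \eqref{CD} below. Drift gauges were introduced in \cite{DD}.

\begin{definition}\label{solution}
A \emph{solution} is a continuous adapted process $(n,Y,\omega)$ which satisfies \eqref{eqn}--\eqref{eqw} up to the explosion time $\zeta$ of $n$, and for which $g$ is bounded by a constant on each interval $[0,\zeta_k]$, where
\[
\zeta_k=k\wedge\inf\{t:\|n_t\|\ge k\},\qquad k\ge1.
\]
Its \emph{estimate} of the Gibbs operator is
\[
\varrho_\beta=\E^\q\big[\omega_\beta\Lambda(n_\beta);\ \beta<\zeta\big].
\]
The solution is \emph{exact at $\beta$} if $\varrho_\beta=e^{-\beta H}$.
\end{definition}

If $g$ is a locally Lipschitz function of $n$, in particular if $g=0$, there is a unique solution. Exploded trajectories, if there are any, receive the weight zero. We show below that the expectation converges absolutely.

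\subsection{The Auxiliary-Field Equation}
The determinantal method, in continuous time, rests on the linear equation
\begin{equation}\label{eqB}
\dd B=\circ\,\dd X^1(Y)\,B+B\circ\dd X^2(Y),\qquad B_0=I.
\end{equation}
Suppose that $Y$ has the covariation of a Brownian motion. The chain rule, followed by conversion to It\^o form and \eqref{decoupling}, gives
\begin{equation}\label{eqG}
\begin{split}
\dd\Gamma(B)=&-\tfrac12\big(H\Gamma(B)+\Gamma(B)H\big)\dd t\\
&+\sum_\alpha\big(\dG(V_\alpha)\Gamma(B)\,\dd Y^1_\alpha+\Gamma(B)\dG(V_\alpha)\,\dd Y^2_\alpha\big).
\end{split}
\end{equation}
We write $\p$ and $\E$ for a measure under which $Y$ is a Brownian motion. Since \eqref{eqG} is linear, $\sup_{t\le\beta}\|\Gamma(B_t)\|$ has moments of all orders under $\p$. Therefore
\begin{equation}\label{mart}
M_t=e^{tH/2}\,\Gamma(B_t)\,e^{tH/2}\ \text{ is a $\p$-martingale},\qquad \E\,\Gamma(B_\beta)=e^{-\beta H}.
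\end{equation}
The \emph{node} is the set $\{B:\det(I+B)=0\}$. Its hitting time is
\[
\tau=\inf\{t\ge0:\det(I+B_t)=0\}.
\]

\section{Main Results}\label{sec:main}

\subsection{Exactness in Terms of the Node}

\begin{theorem}\label{main}
For every solution and every $\beta\ge0$, the expectation defining $\varrho_\beta$ converges absolutely, and
\begin{equation}\label{killed}
\varrho_\beta=\E\big[\Gamma(B_\beta);\ \beta<\tau\big].
\end{equation}
In particular, $\varrho_\beta$ does not depend on the drift gauge. The boundary term is
\begin{equation}\label{boundary}
e^{-\beta H}-\varrho_\beta=\E\big[e^{-(\beta-\tau)H/2}\,\Gamma(B_\tau)\,e^{-(\beta-\tau)H/2};\ \tau\le\beta\big].
\end{equation}
\end{theorem}

The proof rests on a pathwise identity. Given a solution, define on $[0,\zeta)$
\[
\theta^r_\alpha=\tr(V_\alpha n)+g^r_\alpha,\qquad D=\exp\Big(-\int_0^\cdot\theta\cdot\dd W-\frac12\int_0^\cdot|\theta|^2\,\dd t\Big),
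\]
and let $B$ solve \eqref{eqB} with the process $Y$ from \eqref{eqY}.

\begin{lemma}\label{pathwise}
On $[0,\zeta)$ we have $\det(I+B)>0$ and
\[
n=I-(I+B)^{-1},\qquad \omega=D\det(I+B),\qquad \omega\Lambda(n)=D\,\Gamma(B).
\]
\end{lemma}

\begin{proof}
As long as $I+B$ is invertible, put $\tilde n=I-(I+B)^{-1}$. Then
\[
\dd\tilde n=(I+B)^{-1}\circ\dd B\,(I+B)^{-1},\qquad B(I+B)^{-1}=(I+B)^{-1}B=\tilde n.
\]
So $\tilde n$ solves \eqref{eqn} with the same driver $Y$. The coefficients are locally Lipschitz, and hence $\tilde n=n$. If $I+B$ became singular before $\zeta$, then $\tilde n$ would be unbounded near that time, while $n$ is continuous there. This proves the assertions on $\det(I+B)$ and $n$.

Let $w=\det(I+B)$ and $b^r_\alpha=\tr(V_\alpha n)$. Taking the trace in \eqref{eqG} and using \eqref{gauss}, we get
\[
\dd w=w\big(-\Tr(H\Lambda(n))\,\dd t+b\cdot\dd W+b\cdot\theta\,\dd t\big).
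\]
Since $\dd D=-D\,\theta\cdot\dd W$, the product rule yields
\[
\dd(Dw)=Dw\big(-\Tr(H\Lambda(n))\,\dd t+(b-\theta)\cdot\dd W\big).
\]
As $b-\theta=-g$ and $w_0=2^M$, this is \eqref{eqw}. Thus $\omega=Dw$, and the last identity follows from \eqref{gauss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The process $\theta$ is bounded on $[0,\zeta_k]$, so $D$ is as in Section \ref{sec:local}. By Girsanov's theorem,
\[
Y^{(k)}=W+\int_0^{\cdot\wedge\zeta_k}\theta\,\dd t
\]
is a $\q_k$-Brownian motion. Let $B^{(k)}$ solve \eqref{eqB} with driver $Y^{(k)}$. Its law under $\q_k$ is the law of $B$ under $\p$, and it agrees with $B$ on $[0,\zeta_k]$. By Lemma \ref{pathwise}, $\zeta_k=\sigma_k(B^{(k)})$, where
\[
\sigma_k(B)=k\wedge\inf\big\{t<\tau:\|I-(I+B_t)^{-1}\|\ge k\big\}.
\]
Under $\p$ the process $B$ is continuous on $[0,\infty)$. Hence $\sigma_k<\tau$ and $\sigma_k\uparrow\tau$. For every Borel function $\varphi\ge0$, Lemma \ref{local} now gives
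\[
\E^\q[D_\beta\varphi(B_\beta);\beta<\zeta]=\lim_{k\to\infty}\E[\varphi(B_\beta);\beta<\sigma_k]=\E[\varphi(B_\beta);\beta<\tau].
\]
Apply this to the positive and negative parts of the entries of $\Gamma$. Together with Lemma \ref{pathwise}, we obtain absolute convergence and \eqref{killed}. Finally, \eqref{boundary} follows from \eqref{mart} by optional stopping.
\end{proof}

The vacuum entry of $\Gamma(B)$ equals one, so no cancellation can occur in that entry.

\begin{corollary}\label{criterion}
We have
\begin{equation}\label{vacuum}
\langle e_\emptyset,(e^{-\beta H}-\varrho_\beta)e_\emptyset\rangle=\p(\tau\le\beta).
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[\textup{(i)}] The solution is exact at $\beta$.
\item[\textup{(ii)}] The local martingale $D=\omega\det(I-n)$ loses no mass up to time $\beta$, i.e. $\E^\q[D_\beta;\beta<\zeta]=1$.
\item[\textup{(iii)}] $\p$-a.s. $\det(I+B_t)>0$ for all $t\le\beta$.
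\end{enumerate}
\end{corollary}

\begin{proof}
The vacuum entry of \eqref{killed} reads $\E^\q[D_\beta;\beta<\zeta]=\p(\tau>\beta)$, and that of $e^{-\beta H}$ is one. This proves \eqref{vacuum} and (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). The implication (iii) $\Rightarrow$ (i) follows from \eqref{boundary}.
\end{proof}

\subsection{Normalized States and the Energy}
Simulations report ratios of expectations. We therefore set
\[
Z(\beta)=\Tr e^{-\beta H},\qquad \hat Z(\beta)=\Tr\varrho_\beta,\qquad \hat E(\beta)=\frac{\Tr(H\varrho_\beta)}{\hat Z(\beta)}.
\]
By \eqref{killed}, $\hat Z(\beta)>0$ whenever $\p(\tau>\beta)>0$. Part (i) of the next proposition says that normalization cannot absorb the error. Part (ii) says that the usual relation between energy and partition function holds even when the method is not exact.

\begin{proposition}\label{normalized}
\begin{enumerate}
\item[\textup{(i)}] If $\varrho_\beta$ is a multiple of $e^{-\beta H}$ for all $\beta$ in a bounded open interval $\Delta$, then $\p(\tau\in\Delta)=0$.
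\item[\textup{(ii)}] If $\p(\tau>\beta)>0$, then $\log\hat Z(\beta)=M\log2-\int_0^\beta\hat E(t)\,\dd t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i). By \eqref{boundary}, $\E[M_\tau;\tau\le\beta]=I-e^{\beta H/2}\varrho_\beta e^{\beta H/2}$. For $\beta\in\Delta$ this is a multiple of $I$, and the vacuum entry shows that the factor is $\p(\tau\le\beta)$. So the matrix-valued measures $\E[M_\tau;\tau\in\dd t]$ and $\p(\tau\in\dd t)\,I$ agree on $\Delta$. Multiply both by $e^{-tH}$, take the trace and integrate. Since $\Tr(e^{-\tau H}M_\tau)=\det(I+B_\tau)=0$, we get
\[
0=\int_\Delta Z(t)\,\p(\tau\in\dd t).
\]
As $Z>0$, the claim follows.

(ii). Take the trace in \eqref{eqG}, stop at $\beta\wedge\tau$ and take expectations. The trace vanishes at $\tau$, so
\[
\hat Z(\beta)=2^M-\int_0^\beta\Tr(H\varrho_t)\,\dd t.
\]
It remains to note that $\hat Z$ is positive on $[0,\beta]$.
\end{proof}

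\section{A Case Study - The Hubbard Model}\label{sec:hubbard}
Let $J$ be a real symmetric $N\times N$ matrix with zero diagonal. The \emph{hopping graph} $G$ has the vertices $1,\dots,N$ and the edges $\{i,j\}$ with $J_{ij}\ne0$. On $\F_{2N}=\F_N\otimes\F_N$ consider
\[
H=-\sum_{i,j,\sigma}J_{ij}c^*_{i\sigma}c_{j\sigma}+U\sum_j\hat n_{j\up}\hat n_{j\dn}-\mu\sum_{j,\sigma}\hat n_{j\sigma},\qquad \hat n_{j\sigma}=c^*_{j\sigma}c_{j\sigma}.
\]

\begin{SA}\label{SA2}
We have $U\ne0$ and $\mu\in\R$. With
\[
s=\operatorname{sgn}U,\qquad a=\sqrt{|U|/2},\qquad K=J+(\mu-|U|/2)I,
\]
we use the decoupling $A=K\oplus K$ and $\dG(V_j)=a(\hat n_{j\up}-s\hat n_{j\dn})$, $j\le N$.
\end{SA}

Identity \eqref{decoupling} holds because $\hat n_{j\sigma}^2=\hat n_{j\sigma}$. The matrices $n=n_\up\oplus n_\dn$ and $B=B^\up\oplus B^\dn$ are block diagonal. For $g=0$, equations \eqref{eqn}--\eqref{eqw} become, in white noise notation,
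\begin{equation}\label{CD}
\begin{split}
\dot n_\sigma&=\tfrac12\big((I-n_\sigma)\Delta^1_\sigma n_\sigma+n_\sigma\Delta^2_\sigma(I-n_\sigma)\big),\qquad \dot\omega=-\omega\Tr(H\Lambda(n)),\\
\Delta^r_\sigma&=J+\diag_j\Big(\mu+|U|\big(n_{\sigma,jj}-s\,n_{-\sigma,jj}-\tfrac12\big)+f_\sigma\xi^r_j\Big).
\end{split}
\end{equation}
Here $f_\up=1$, $f_\dn=-s$, and the $\xi^r_j$ are independent white noises of intensity $2|U|$. Up to notational conventions, these are the Stratonovich equations of \cite{CD04}.

\begin{theorem}\label{classification}
Consider any solution, with any drift gauge.
\begin{enumerate}
\item[\textup{(i)}] If $G$ is a disjoint union of paths, the solution is exact at every $\beta>0$.
\item[\textup{(ii)}] Otherwise it is exact at no $\beta>0$. Moreover, the set of $\beta$ for which the normalized identity $\varrho_\beta/\hat Z(\beta)=e^{-\beta H}/Z(\beta)$ holds is nowhere dense.
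\item[\textup{(iii)}] In case \textup{(ii)} there are $c,C>0$ such that, for all small $\beta>0$,
\[
\exp\big(-C\beta^{-1}\log^2\beta\big)\le\|e^{-\beta H}-\varrho_\beta\|\le\exp\big(-c\beta^{-1}\log^2\beta\big).
\]
\end{enumerate}
\end{theorem}

Isolated vertices count as paths. To describe low temperatures, we need the following notion.

\begin{definition}\label{walk}
Two subsets of $\{1,\dots,N\}$ are \emph{adjacent} if one arises from the other by moving one element along an edge of $G$ to a vacant vertex. A \emph{walk} is a sequence $S_0,\dots,S_m$, $m\ge0$, of successively adjacent sets. Its \emph{sign} is the sign of
\[
\prod_{i=1}^m\langle e_{S_i},\dG(K)e_{S_{i-1}}\rangle.
\]
An integer $k$ is \emph{frustrated} if there is a closed walk of $k$-element sets with negative sign.
\end{definition}

\begin{condition}\label{cond}
We consider the following two situations.
\begin{enumerate}
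\item[\textup{(I)}] $U<0$, and $k$ is frustrated whenever $H$ has a ground state with $k$ particles of each spin.
\item[\textup{(II)}] $U>0$, $\mu=U/2$, the graph $G$ is bipartite with two parts of equal size, and $N/2$ is frustrated.
\end{enumerate}
\end{condition}

\begin{theorem}\label{ground}
Assume that $G$ is connected and that \textup{(I)} or \textup{(II)} of Conditions \ref{cond} holds. Let $E_*$ be the smallest eigenvalue of $H$. Then $\hat Z(\beta)<Z(\beta)$ for every $\beta>0$, and there are $C,\gamma>0$ such that
\[
\hat Z(\beta)\le Ce^{-\gamma\beta}Z(\beta)\quad\text{for all }\beta\ge0,\qquad
\liminf_{\beta\to\infty}\frac1\beta\int_0^\beta\hat E(t)\,\dd t\ge E_*+\gamma.
\]
In particular, $\hat E(\beta)$ does not converge to $E_*$ as $\beta\to\infty$.
\end{theorem}

\begin{remark}
By Lemma \ref{graphs} in Appendix \ref{app:graphs}, all $2\le k\le N-2$ are frustrated as soon as $G$ has a vertex of degree at least three. On the $2\times2$ plaquette with uniform hopping, $k=2$ is frustrated. So (II) covers, at half filling and for every $U>0$, the plaquette, all ladders with at least three rungs, and all rectangular lattices with both sides at least two and an even number of sites.
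\end{remark}

\subsection{Forcing a Change of Sign}
From now on $\Gamma$ acts on the one-spin space $\F_N$. For a continuous path $y$ in $\R^N$ with $y_0=0$, identify $y_t$ with a diagonal matrix and define
\begin{equation}\label{doss}
L_t(y)=e^{ay_t}\check L_t(y),\qquad \tfrac{\dd}{\dd t}\check L_t=\tfrac12e^{-ay_t}Ke^{ay_t}\check L_t,\qquad \check L_0=I.
\end{equation}
This is the pathwise construction of \cite{Doss}. The chain rule shows that
\begin{equation}\label{factor}
B^\up_t=L_t(Y^1)L_t(Y^2)^\top,\qquad B^\dn_t=L_t(-sY^1)L_t(-sY^2)^\top.
\end{equation}
Thus $B$ depends continuously on $Y$ for locally uniform convergence. For an operator $X$ on $\F_N$ we write
\[
X_t=\Gamma(L_t(Y^1))\,X\,\Gamma(L_t(Y^2))^\top.
\]
Conditionally on the past up to time $u$, the process $\Gamma(B^\up_{u+\cdot})$ has the law of $(X_t)_{t\ge0}$ with $X=\Gamma(B^\up_u)$.

Large fields can force the particles along a prescribed walk. The next lemma, which is proved in Appendix \ref{app:expansion}, makes this precise.

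\begin{lemma}\label{steer}
Let $S_0,\dots,S_m$ be a walk with sign $\varepsilon$. There is a constant $C$ with the following property. For every small $\delta>0$ there is an event of probability at least $\exp(-C\delta^{-1}\log^2\delta)$, depending only on $(Y^1_t)_{t\le\delta}$, on which
\[
\Gamma(L_\delta(Y^1))=\kappa\,\big(\varepsilon\,e_{S_m}e_{S_0}^\top+R\big),\qquad \kappa>0,\quad \|R\|\le C\delta|\log\delta|^m.
\]
\end{lemma}

\begin{lemma}\label{cross}
Let $S_0,\dots,S_m$ be a walk with sign $\varepsilon$, and let $\eta>0$. There are $\delta_0,C>0$ such that
\[
\p(\Tr X_\delta<0)\ge\exp(-C\delta^{-1}\log^2\delta)
\]
for all $0<\delta\le\delta_0$ and all $X\ne0$ with $\varepsilon\langle e_{S_0},Xe_{S_m}\rangle\le-\eta\|X\|$.
\end{lemma}

\begin{proof}
Intersect the event of Lemma \ref{steer} with the independent event $\{\sup_{t\le\delta}|Y^2_t|_\infty\le1\}$, whose probability tends to one. On the latter, \eqref{doss} shows that $\Gamma(L_\delta(Y^2))$ differs by $O(\delta)$ from a diagonal operator with entries $d_S\in[e^{-aN},e^{aN}]$. Therefore
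\[
\kappa^{-1}\Tr X_\delta=\varepsilon\,d_{S_m}\langle e_{S_0},Xe_{S_m}\rangle+O(\delta|\log\delta|^m)\|X\|.
\]
This is negative for small $\delta$.
\end{proof}

\begin{lemma}\label{support}
We have $\p(\tau>t)>0$ for all $t$. If some $k$ is frustrated, then
\[
\p\big(\tau>t_1,\ \det(I+B^\up_{t_2})<0\big)>0\qquad\text{for all }0\le t_1<t_2.
\]
\end{lemma}

\begin{proof}
For $Y=0$ both blocks of $B_t$ equal the positive definite matrix $e^{tK}$. By continuity, $\tau>t$ whenever $Y$ is uniformly small on $[0,t]$, and this has positive probability.

Now take a closed walk of negative sign from $S$ to $S$. Choose $\eta>0$ such that
\[
\langle e_S,\Gamma(e^{tK})e_S\rangle\ge2\eta\|\Gamma(e^{tK})\|\qquad\text{for all }t\le t_2.
\]
Let $\delta=\delta_0\wedge(t_2-t_1)$, with $\delta_0$ from Lemma \ref{cross}. If $Y$ is uniformly small on $[0,t_2-\delta]$, then $\tau>t_2-\delta$ and $X=\Gamma(B^\up_{t_2-\delta})$ satisfies the hypothesis of Lemma \ref{cross}. The Markov property completes the proof.
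\end{proof}

\subsection{Proof of Theorem \ref{classification}}
(i). Number the vertices consecutively along the paths. Conjugation by a diagonal matrix of signs commutes with the fields and preserves $\det(I+B)$. So we may assume that $K$ is tridiagonal with $K_{i,i+1}\ge0$. A hop between $i$ and $i+1$ does not reorder the particles. Hence all off-diagonal entries of $\dG(K)$ are non-negative, and the same holds for $\dG(e^{-ay_t}Ke^{ay_t})$.

By \eqref{doss}, $\Gamma(\check L_t)$ thus solves a linear differential equation which preserves non-negative entries. So $\Gamma(L_t(y))$ has non-negative entries for every $y$, and by \eqref{factor} so does $\Gamma(B^\sigma_t)$. Its vacuum entry is one, whence
\[
\det(I+B^\sigma_t)=\Tr\Gamma(B^\sigma_t)\ge1.
\]
Thus $\tau=\infty$, and Corollary \ref{criterion} applies.

(ii). By Lemma \ref{graphs}, some $k$ is frustrated. Lemma \ref{support} shows that $\p(\tau\in\Delta)>0$ for every non-empty open interval $\Delta\subset(0,\infty)$. By Corollary \ref{criterion}, the solution is exact at no $\beta>0$.

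By Proposition \ref{normalized} (i), each such $\Delta$ contains a point where the normalized identity fails. Since $\varrho$ is right-continuous by \eqref{killed}, and $\hat Z>0$, the identity then fails on a subinterval of $\Delta$.

(iii). Apply Lemma \ref{cross} with $X=I$, $\delta=\beta$ and a closed walk of negative sign. Together with \eqref{vacuum} this gives the lower bound.

For the upper bound, suppose that $\sup_{t\le\beta}|Y_t|_\infty\le|\log\beta|/(4a)$. Then the coefficient in \eqref{doss} has norm at most $\frac12\beta^{-1/2}\|K\|$. Hence, for small $\beta$ and all $t\le\beta$, the matrix $O=\check L_t(Y^1)\check L_t(Y^2)^\top$ satisfies $\|O-I\|<1$. With the positive diagonal matrix $P=e^{a(Y^1_t+Y^2_t)}$, we have
\[
\det(I+B^\up_t)=\det(I+PO)=\det(I+P)\det\big(I+(I+P)^{-1}P(O-I)\big).
\]
This is non-zero because $\|(I+P)^{-1}P\|\le1$. The same argument applies to $B^\dn$. The Gaussian maximal inequality therefore gives
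\[
\p(\tau\le\beta)\le4N\exp\Big(-\frac{\log^2\beta}{32a^2\beta}\Big).
\]
By \eqref{mart} and \eqref{killed}, the error is the expectation of $\Gamma(B^\up_\beta)\otimes\Gamma(B^\dn_\beta)$ on $\{\tau\le\beta\}$. The Cauchy--Schwarz inequality finishes the proof. \qed

\subsection{Proof of Theorem \ref{ground}}
We start with $U<0$. Then $B^\up=B^\dn$. With $X=I$ we have $X_t=\Gamma(B^\up_t)$ and
\begin{equation}\label{squares}
Z(\beta)=\E\big[(\Tr X_\beta)^2\big],\qquad \hat Z(\beta)=\E\big[(\Tr X_\beta)^2;\ \beta<\tau\big].
\end{equation}
Let $E_k$ be the smallest eigenvalue of $H$ on the sector with $k$ particles of each spin. Let $\mathcal X$ be the space of real operators $X=\bigoplus_kX^{(k)}$ on $\F_N$ which preserve the particle number. The following lemma is a stochastic form of the positivity argument in \cite{Lieb}.

\begin{lemma}\label{quadratic}
Let $U<0$ and let $G$ be connected. For every $k$ there is a positive definite quadratic form $F_k$ on the operators on $\bigwedge^k\R^N$ such that
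\[
\E\,F_k(X_t^{(k)})=e^{-tE_k}F_k(X^{(k)})\qquad\text{for all }X\in\mathcal X,\ t\ge0.
\]
\end{lemma}

\begin{proof}
Write $T_t=\bigwedge^kL_t(Y^1)$. The computation \eqref{eqG}, with multiplication from the left only, shows that $\E[T_t\otimes T_t]$ is the restriction of $e^{-tH/2}$ to the sector. Identify $u\otimes v$ with the matrix $uv^\top$. Then this restriction becomes
\[
\Phi_t(\Psi)=\E[T_t\Psi T_t^\top].
\]
The map $\Phi_t$ is self-adjoint for the Hilbert--Schmidt product and preserves positive semidefiniteness. So the limit
\[
\Psi=\lim_{t\to\infty}e^{tE_k/2}\Phi_t(I)
\]
exists, is positive semidefinite and satisfies $\Phi_t(\Psi)=e^{-tE_k/2}\Psi$. It is non-zero, because
\[
\Tr\Phi_t(I)=\E\|T_t\|^2_{\mathrm{HS}}\ge\|\E[T_t\otimes T_t]\|=e^{-tE_k/2}.
\]

Suppose that $\Psi v=0$ for some $v\ne0$. Then $v^\top\Phi_\delta(\Psi)v=0$, and so $\Psi T_\delta^\top v=0$ a.s. for every $\delta>0$. Fix $S'$ with $\langle e_{S'},v\rangle\ne0$. By Lemma \ref{graphs}, every $k$-element set $S$ is joined to $S'$ by a walk. Lemma \ref{steer}, with $\delta\downarrow0$, gives $\Psi e_S=0$. Thus $\Psi=0$, a contradiction. Hence $\Psi$ is positive definite.

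Define
\[
F_k(X^{(k)})=\|\Psi^{1/2}X^{(k)}\Psi^{1/2}\|_{\mathrm{HS}}^2=\Tr\big(\Psi X^{(k)}\Psi X^{(k)\top}\big).
\]
By self-adjointness, $\E[T_t^\top\Psi T_t]=e^{-tE_k/2}\Psi$. Applying this once for $Y^1$ and once for the independent process $Y^2$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground} under \textup{(I)}]
Let $F(X)=\sum_kF_k(X^{(k)})$. This is a positive definite quadratic form on $\mathcal X$, so $(\Tr X)^2\le CF(X)$. By \eqref{squares} and Lemma \ref{quadratic}, $Z(\beta)\le C\sum_ke^{-\beta E_k}$. Consequently,
\begin{equation}\label{minimum}
E_*=\min_kE_k.
\end{equation}
In particular, some $k$ is frustrated. Lemma \ref{support} with $t_2=\beta$, together with \eqref{squares}, gives $\hat Z(\beta)<Z(\beta)$.

For $X\in\mathcal X$ define
\[
\varphi(X)=\E\big[F(X_1);\ \Tr X_t\ge0\text{ for all }t\le1\big].
\]
We claim that
\begin{equation}\label{strict}
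\varphi(X)<e^{-E_*}F(X)\qquad\text{for all }X\ne0.
\end{equation}
By Lemma \ref{quadratic}, $\E F(X_1)\le e^{-E_*}F(X)$. The inequality is strict if $X^{(k)}\ne0$ for some $k$ with $E_k>E_*$.

Otherwise $\langle e_S,Xe_{S'}\rangle\ne0$ for two $k$-element sets $S,S'$ with $E_k=E_*$. By (I), this $k$ is frustrated. By Lemma \ref{graphs}, there are walks of both signs from $S$ to $S'$. So Lemma \ref{cross} applies to one of them, and $\Tr X_\delta<0$ with positive probability for some $\delta\le1$. Moreover, $F(X_1)>0$ a.s., since the matrices $L_1$ are invertible. Hence $\varphi(X)<\E F(X_1)$, and \eqref{strict} is proved.

For each path of $Y$, the event in the definition of $\varphi$ is a closed condition on $X$. So $\varphi$ is upper semicontinuous by the reverse Fatou lemma, and it attains its maximum on the compact set $\{F=1\}$. By \eqref{strict} and homogeneity, there is a $\gamma>0$ with
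\[
\varphi\le e^{-E_*-\gamma}F\quad\text{on }\mathcal X.
\]
Now start from $X=I$. Before $\tau$ the trace of $X_t$ is positive. The Markov property at integer times gives
\[
\E[F(X_\ell);\ \ell<\tau]\le e^{-(E_*+\gamma)\ell}F(I),\qquad \ell\in\mathbb N.
\]
Using Lemma \ref{quadratic} on the remaining interval $[\lfloor\beta\rfloor,\beta]$, we obtain
\[
\hat Z(\beta)\le Ce^{-(E_*+\gamma)\beta}\le Ce^{-\gamma\beta}Z(\beta).
\]
The assertion on $\hat E$ follows from the first of these inequalities and Proposition \ref{normalized} (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground} under \textup{(II)}]
We use the partial particle-hole transformation. Here $K=J$ and $s=1$. Let $\Sigma$ be the diagonal matrix which equals $+1$ on one part of $G$ and $-1$ on the other, so that $\Sigma J\Sigma=-J$. Both $B^\dn$ and $\Sigma(B^\up)^{-\top}\Sigma$ solve the same linear equation. They therefore agree, and
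\begin{equation}\label{hole}
\det(I+B^\dn)=\frac{\det(I+B^\up)}{\det B^\up},\qquad \Tr{\textstyle\bigwedge^{N-k}}B^\dn=\frac{\Tr\bigwedge^kB^\up}{\det B^\up}.
\end{equation}
Since $\tr J=0$,
\[
\frac1{\det B^\up_\beta}=\exp\Big(-a\sum_{r,j}Y^r_{j,\beta}\Big).
\]
This is $e^{NU\beta/2}$ times the Girsanov density which gives every $Y^r_j$ the drift $-a$. The drift replaces $K$ by $J-UI$. That is the matrix $K$ of the attractive model with parameters $U'=-U$ and $\mu'=-U/2$, whose quantities we mark by a prime. By \eqref{hole},
\begin{equation}\label{transfer}
Z(\beta)=e^{NU\beta/2}Z'(\beta),\qquad \hat Z(\beta)=e^{NU\beta/2}\hat Z'(\beta).
\end{equation}
In the same way, the second identity in \eqref{hole} shows that $E_k'-NU/2$ is the smallest eigenvalue of $H$ with $k$ up spins and $N-k$ down spins.

We now use \cite[Theorem 2]{Lieb}: for $U>0$ and real hopping on a connected bipartite graph with two parts of equal size, the ground state with $N$ particles is unique and has total spin zero. It follows that $k=N/2$ is the only minimizer of $E'_k$. This $k$ is frustrated, and frustration depends only on $J$. So the primed model satisfies (I). The assertions on $\hat Z$ now follow from \eqref{transfer}, and the assertion on $\hat E$ follows again from Proposition \ref{normalized} (ii).
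\end{proof}

\begin{remark}
For the doped repulsive model, Theorem \ref{classification} gives failure of the normalized identity at arbitrarily low temperatures. We have not determined the sign or the limit of the energy error in that case. There the discarded paths carry weights of both signs.
\end{remark}

\appendix

\section{Exchange of Particles on a Graph}\label{app:graphs}
If $i\in S$ and $j\notin S$, the operator $c_j^*c_i$ replaces the factor $e_i$ of $e_S$ by $e_j$ in the same position. Hence the sign of a closed walk is the sign of the permutation which it induces on labelled particles, multiplied by the signs of the hoppings $J_{ij}$ which it uses.

\begin{lemma}\label{graphs}
\begin{enumerate}
\item[\textup{(i)}] If $G$ has a vertex of degree at least three, every $2\le k\le N-2$ is frustrated.
\item[\textup{(ii)}] Suppose that $G$ contains a cycle. If the product of the hoppings along it is negative, then $k=1$ is frustrated. If it is positive, then $k=2$ is frustrated.
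\item[\textup{(iii)}] If $G$ is not a disjoint union of paths, some $k$ is frustrated.
\item[\textup{(iv)}] If $G$ is connected, any two $k$-element sets are joined by a walk. If in addition $k$ is frustrated, they are joined by walks of both signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $o$ have the distinct neighbours $x,y,z$. Place particles at $x$ and $y$, leave $o$ and $z$ vacant, and put the other $k-2$ particles elsewhere. Perform the moves
\[
x\to o\to z,\qquad y\to o\to x,\qquad z\to o\to y.
\]
They transpose two particles and use each of the three edges twice. So the sign is negative.

(ii). Number the cycle $1,\dots,\ell$, where $\ell\ge3$. In the first case, move one particle around it. In the second case, start from $\{1,2\}$ and perform the moves
\[
2\to3\to\dots\to\ell,\qquad 1\to2,\qquad \ell\to1.
\]
They transpose the particles and use each edge of the cycle once.

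(iii). A graph without cycles and with all degrees at most two is a disjoint union of paths. So (i) or (ii) applies.

(iv). If $S\ne S'$, choose $i\in S\setminus S'$, $j\in S'\setminus S$ and a path in $G$ from $i$ to $j$. Move the particle on this path which is closest to $j$ to $j$. Then move the next one to the site just vacated, and so on. The result is $(S\setminus\{i\})\cup\{j\}$, and induction gives a walk to $S'$. Its sign can be reversed by a detour: walk to the base point of a negative closed walk, traverse that walk, and return the same way.
\end{proof}

\section{A World-Line Expansion}\label{app:expansion}

\begin{proof}[Proof of Lemma \ref{steer}]
Constants depend only on the model and on the walk. For a set $T$ write $y_t(T)=\sum_{j\in T}y_{j,t}$. Iterating the differential equation for $\Gamma(\check L)$ gives
\begin{equation}\label{dyson}
\begin{split}
\Gamma(L_\delta(y))=\sum_{q\ge0}\ \sum_{T_0,\dots,T_q}&e_{T_q}e_{T_0}^\top\prod_{i=1}^q\tfrac12\langle e_{T_i},\dG(K)e_{T_{i-1}}\rangle\\
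&\times\int_{0<u_1<\dots<u_q<\delta}e^{\mathcal A(y)}\,\dd u,
\end{split}
\end{equation}
where $u_0=0$, $u_{q+1}=\delta$ and
\[
\mathcal A(y)=a\sum_{i=0}^q\big(y_{u_{i+1}}(T_i)-y_{u_i}(T_i)\big).
\]
Consecutive sets $T_i$ may coincide. We write $T(u)=T_i$ for $u\in[u_i,u_{i+1})$.

Let $k=|S_0|$, $h=\delta/(m+1)$ and $\lambda=(m+1)|\log\delta|$. On $\Delta_i=[ih,(i+1)h)$, $0\le i\le m$, put $S(u)=S_i$. Define the path $y^*$ by $y_0^*=0$ and
\[
\dot y^*_{j,u}=\begin{cases}\phantom{-}\lambda/(ah),&j\in S(u),\\-\lambda/(ah),&j\notin S(u).\end{cases}
\]
Since $|T\cap S|-|T\setminus S|=|S|-|T\triangle S|$, we have
\[
\mathcal A(y^*)=\lambda k(m+1)-\frac\lambda h\int_0^\delta|T(u)\triangle S(u)|\,\dd u.
\]
Let $y$ be any path with $\sup_{t\le\delta}|y_t-y^*_t|_\infty\le1$. Then
\[
|\mathcal A(y)-\mathcal A(y^*)|\le2aN(q+1).
\]
We divide \eqref{dyson} by $e^{\lambda k(m+1)}$ and split its terms into three groups.

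\emph{Terms with $q>m$.} The terms of order $q$ have total norm at most $C(C\delta)^q/q!$. So this group contributes $O(\delta^{m+1})$.

\emph{Terms with $q\le m$ and $(T_0,\dots,T_q)\ne(S_0,\dots,S_m)$.} Suppose that, for every $i$, the path $T(\cdot)$ took the value $S_i$ somewhere in $\Delta_i$. Since $S_{i-1}\ne S_i$, the walk would be a subsequence of $(T_0,\dots,T_q)$, which is impossible. So $T(\cdot)\ne S_i$ on the whole of some $\Delta_i$. This costs a factor $e^{-\lambda}=\delta^{m+1}$, and the group again contributes $O(\delta^{m+1})$.

\emph{The term with $(T_0,\dots,T_q)=(S_0,\dots,S_m)$.} It is a positive multiple of $\varepsilon\,e_{S_m}e_{S_0}^\top$. Restrict the integral to $u_i\in[ih,ih+h/\lambda]$ for $1\le i\le m$. On this set
\[
\frac\lambda h\int_0^\delta|T(u)\triangle S(u)|\,\dd u\le2m.
\]
So the multiple is at least $c(h/\lambda)^m\ge c'\delta^m|\log\delta|^{-m}$.

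Dividing by this multiple gives the asserted form of $\Gamma(L_\delta(y))$, uniformly in $y$.

It remains to estimate the probability that $Y^1$ is such a path. Let $\mathcal B$ be the unit ball of the supremum norm on $[0,\delta]$. The Cameron--Martin formula and the symmetry of $\mathcal B$ give
\[
\begin{split}
\p(Y^1-y^*\in\mathcal B)&=e^{-\frac12\int_0^\delta|\dot y^*|^2\dd u}\ \E\Big[\cosh\Big(\int_0^\delta\dot y^*\cdot\dd Y^1\Big);\ Y^1\in\mathcal B\Big]\\
&\ge e^{-\frac12\int_0^\delta|\dot y^*|^2\dd u}\ \p(Y^1\in\mathcal B).
\end{split}
\]
Here $\p(Y^1\in\mathcal B)\to1$ as $\delta\downarrow0$, and
\[
\int_0^\delta|\dot y^*|^2\,\dd u=\frac{N\delta\lambda^2}{a^2h^2}=O(\delta^{-1}\log^2\delta).
\]
This proves the lemma.
\end{proof}

\end{document}
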